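\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
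\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\title[Local boundedness of enc singularities]{Local boundedness of exceptionally non-canonical singularities in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the local boundedness conjecture of Han and Liu in dimension three. More precisely, the local volume of a $\bQ$-factorial exceptionally non-canonical $3$-fold germ with coefficients in a DCC set is at least a fixed positive multiple of its minimal log discrepancy. As applications, we bound the Cartier indices on such a germ linearly in the inverse of the minimal log discrepancy, and we bound the discrepancy of a $3$-fold divisorial contraction to a point in terms of the canonical threshold of its exceptional divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

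All varieties in this paper are complex.

A klt singularity has finitely many exceptional divisors of log discrepancy at most $1$. The simplest non-canonical singularities are those with only one such divisor. They were introduced by Jiang \cite{Jiang}, who called them extremely non-canonical and used them to prove that minimal log discrepancies of $3$-folds do not accumulate to $1$ from below. Han and Liu \cite{HL} extended the notion to pairs under the name \emph{exceptionally non-canonical}, or \emph{enc}; see Definition \ref{def enc}. They reduced the termination of flips to the terminal case together with the ascending chain condition (ACC) for minimal log discrepancies of enc pairs.

In toric geometry, the enc condition essentially says that a lattice simplex has exactly one interior lattice point. Such simplices have bounded volume in each dimension, by a theorem of Hensley \cite{Hensley}. For a general klt germ, the role of the inverse of this volume is played by Li's local volume $\hvol(x,X,B)$ \cite{Li}. Han and Liu proposed that the analogue of Hensley's theorem holds. We state their conjecture for germs whose distinguished divisor is centered at a closed point.

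\begin{conj}[Local boundedness of enc singularities, cf.\ \cite{HL}]\label{conj}
Fix a positive integer $d$, a real number $\epsilon>0$, and a DCC set $I\subset[0,1]$. Then there is $\delta>0$ such that $\hvol(x,X,B)\ge\delta$ for every $\bQ$-factorial enc germ $(X\ni x,B)$ of dimension $d$ with coefficients in $I$ and $\mld_x(X,B)\ge\epsilon$.
\end{conj}

As usual, DCC means the descending chain condition. A lower bound for the minimal log discrepancy alone gives no such conclusion, since the local volumes of terminal $3$-fold singularities are already arbitrarily small.

Much is known about the \emph{values} of minimal log discrepancies in dimension three. The gap below $1$ was found in \cite{Jiang}, made optimal by Liu and Xiao \cite{LX}, and extended to pairs by Han, Liu and Luo \cite{HLL}. Han and Liu \cite{HL} gave a rough classification of enc $3$-fold singularities, proved the ACC for enc $3$-fold pairs, and verified special cases of their conjectures on local volumes. Kawakita \cite{Kaw24} proved the ACC on a fixed $3$-fold. To our knowledge, Conjecture \ref{conj} has remained open for $d=3$.

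Our main result settles this case, with a bound that is linear in the minimal log discrepancy.

\begin{thm}\label{main}
Let $I\subset[0,1]$ be a DCC set. There is a real number $c>0$, depending only on $I$, with the following property. Let $(X\ni x,B)$ be a $\bQ$-factorial enc $3$-fold germ with coefficients in $I$, and let $E$ be the divisor computing $\mld_x(X,B)$. Then
\begin{enumerate}
\item $\lct_x(X,B;\dv h)\cdot\ord_E(h)\ge c\cdot\mld_x(X,B)$ for every nonzero $h\in\mm_x$;
\item $\hvol(x,X,B)\ge c\cdot\mld_x(X,B)$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds in dimension three.
\end{thm}

Part (1) is a uniform lower bound for the local $\alpha$-invariant of $\ord_E$. The order of the bound in (2) is optimal, because $\hvol(x,X,B)\le 27\mld_x(X,B)$ by Li, Liu and Xu \cite{LLX}; see \cite{Han} for a sharp form of that inequality. Thus for enc $3$-fold germs the two invariants agree up to a bounded factor.

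The main step bounds the extraction of $E$, and needs no hypothesis on the coefficients.

\begin{thm}\label{extraction}
For every $\epsilon>0$ there are a positive integer $N$ and a real number $C$ with the following property. Let $(X\ni x,B)$ be a $\bQ$-factorial enc $3$-fold germ with $\epsilon\le\mld_x(X,B)\le1-\epsilon$, and let $W\to X$ be the extraction of $E$. Then $ND$ is Cartier near $E$ for every Weil divisor $D$ on $W$, and
\[
N^{-2}\le E^3\le C,\qquad a(E;X)\le C.
\]
\end{thm}

\begin{remark}
Here is an outline of the proof. The enc condition says that $W$ remains terminal after adding a definite multiple of $E$ to the boundary. This bounds the multiplicities of $E$, and shows that near each point $E\sim-jK_W$ with $j$ positive and bounded. The geometry of the ruled surface $E$ then bounds $E^3$ from above. Next we apply the singular Riemann--Roch formula along $E$, an idea due to Kawakita \cite{Kaw01, Kaw05} in the case of terminal $X$. We use it only through the nonnegativity of Euler characteristics. The distribution relation for the second Bernoulli polynomial shows that a point of large index would make one of them negative. Finally, we pass to a limit in the sense of de Fernex and Musta\c{t}\u{a} \cite{dFM}, and use the enc condition once more to show that the limit is klt.

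The argument depends on the classification of terminal $3$-fold singularities. It does not prove Conjecture \ref{conj} for $d\ge4$.
\end{remark}

We give two applications. The first concerns Cartier indices.

\begin{cor}\label{cor index}
In the situation of Theorem \ref{main}, the Cartier index at $x$ of every Weil divisor on $X$ is at most $27/(c\cdot\mld_x(X,B))$.
\end{cor}

The second concerns divisorial contractions in the minimal model program. Their discrepancies are unbounded, even over a smooth point. We show that a large discrepancy forces the exceptional divisor to have a small canonical threshold.

\begin{cor}\label{cor div}
Fix $0<\epsilon\le 1$. Let $W\to X$ be a $K_W$-negative extremal divisorial contraction of $\bQ$-factorial terminal $3$-folds which contracts $E$ to a point. If $(W,\epsilon E)$ is canonical, then $a(E;X)$, $E^3$, $1/E^3$, and the indices of the points of $W$ on $E$ are bounded in terms of $\epsilon$.
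\end{cor}

Section \ref{prelim} fixes notation and collects the results that we quote. In Sections \ref{sec mult} and \ref{sec deg} we bound the multiplicities and the degree of $E$. Theorem \ref{extraction} is proved in Section \ref{sec index}. Section \ref{sec lct} contains the limit argument, and Section \ref{sec proof} contains the proofs of Theorem \ref{main} and the corollaries.

\section{Preliminaries}\label{prelim}

We follow the terminology of \cite{KM}, except that $a(F;X,B)$ denotes the \emph{log} discrepancy of a prime divisor $F$. Boundaries are effective $\bR$-divisors, and $\mult$ denotes the Hilbert--Samuel multiplicity.

\subsection{Enc germs and their extractions}\label{setup}

\begin{definition}\label{def enc}
An \emph{enc germ} $(X\ni x,B)$ consists of an affine klt pair $(X,B)$ and a closed point $x$ such that
\begin{enumerate}
\item exactly one prime divisor $E$ exceptional over $X$ has $a(E;X,B)\le1$;
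\item the center of $E$ is $x$, and $a(E;X,B)<1$.
\end{enumerate}
We shrink $X$ around $x$ freely. In particular, we assume that every component of $B$ passes through $x$.
\end{definition}

Let $(X\ni x,B)$ be a $\bQ$-factorial enc $3$-fold germ. We write
\[
a=a(E;X,B)=\mld_x(X,B),\qquad A=a(E;X)\ge a,\qquad \lambda=A-1.
\]
By \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism $\pi\colon W\to X$, with $W$ $\bQ$-factorial, whose only exceptional divisor is $E$. Since $X$ is $\bQ$-factorial, $E$ is the whole exceptional locus and $-E$ is $\pi$-ample. We have
\[
K_W=\pi^*K_X+\lambda E,\qquad K_W+\Delta=\pi^*(K_X+B),
\]
where $\Delta=(1-a)E+\pi^{-1}_*B$. The enc condition says that
\begin{equation}\label{enc}
a(F;W,\Delta)>1\quad\text{for every prime divisor $F$ exceptional over $W$.}
\end{equation}
So $W$ is terminal, and it has isolated singularities. Blowing up the generic point of a curve $\gamma\subset W$ gives
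\begin{equation}\label{curve mult}
\mult_\gamma\Delta<1.
\end{equation}

\subsection{Local volumes}

For a real valuation $w$ centered at $x$, let $A_{X,B}(w)$ be its log discrepancy and put
\[
\vol(w)=\lim_{m\to\infty}\frac{3!}{m^3}\dim\OO_{X,x}/\{h\mid w(h)\ge m\}.
\]
The \emph{local volume} $\hvol(x,X,B)$ is the infimum of $A_{X,B}(w)^3\vol(w)$ over all such $w$ with $A_{X,B}(w)<\infty$.

\begin{lem}\label{lct to vol}
If $\lct_x(X,B;\dv h)\ge\tau/\ord_E(h)$ for every nonzero $h\in\mm_x$, then $\hvol(x,X,B)\ge\tau^3E^3$.
\end{lem}

\begin{proof}
The hypothesis gives $w(h)\le\tau^{-1}A_{X,B}(w)\ord_E(h)$ for all $w$ and $h$. Hence $A_{X,B}(w)^3\vol(w)\ge\tau^3\vol(\ord_E)=\tau^3E^3$.
\end{proof}

\subsection{Terminal singularities}\label{terminal}

Let $q\in W$ be a terminal $3$-fold point of index $r$, and let $\wt q\in\wt W$ be its index one cover. We use the following facts.

\begin{enumerate}
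\item[(T1)] \cite{Mori, Reid} The germ $\wt W$ is a hypersurface of multiplicity at most $2$ in $\bC^4$, invariant under a linear action of $\mu_r$ in which each nontrivial element fixes at most a line. If $r\ge5$, then analytically $W$ is either $\bC^3_{x,y,z}/\frac1r(b,-b,1)$ or
\[
(xy+\varphi(z^r,w)=0)\subset\bC^4_{x,y,z,w}/\tfrac1r(b,-b,1,0),
\]
where $\gcd(b,r)=1$ and the monomial $w$ does not appear in $\varphi$.
\item[(T2)] \cite[Lemma 5.1, Corollary 5.2]{Kaw88} Every $\bQ$-Cartier Weil divisor is linearly equivalent near $q$ to a multiple of $K_W$. In particular its pullback to $\wt W$ is Cartier.
\item[(T3)] \cite{Kaw93} If $r>1$, there is a divisor $F$ with center $q$ and $a(F;W)=1+\frac1r$.
\end{enumerate}

Let $D$ be an effective $\bQ$-Cartier Weil divisor through $q$, with pullback $\wt D=\dv h$. The ideal $\mm_q\OO_{\wt D}$ has multiplicity $r\mult_qD$, and its integral closure lies between $\mm_{\wt q}^r$ and $\mm_{\wt q}$. Therefore
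\begin{equation}\label{mult cover}
r^{-1}\mult_qD\le\mult_{\wt q}\wt D\le r\mult_qD.
\end{equation}
A general linear projection $\wt W\to\bC^3$ is a finite map of germs of degree at most $2$, and its three components generate a reduction of $\mm_{\wt q}$. If $\Nm$ denotes its norm, then
\begin{equation}\label{norm}
\mult_{\wt q}\wt D=\ord_0\Nm(h).
\end{equation}

\subsection{The singular Riemann--Roch formula}

Put
\[
\beta(t)=\tfrac12\{t\}(1-\{t\}),
\]
where $\{t\}$ is the fractional part. This function is nonnegative, even, $1$-periodic and $\frac12$-Lipschitz. The distribution relation for the second Bernoulli polynomial gives, for each positive integer $s$,
\begin{equation}\label{distribution}
\sum_{l=0}^{s-1}\Big(\beta\big(t+\tfrac ls\big)-\beta\big(\tfrac ls\big)\Big)=\frac{\beta(st)}s.
\end{equation}

To a terminal point $q$ one attaches a \emph{basket} of points $Q$, each with a pair of coprime integers $(r_Q,b_Q)$. Every $r_Q$ divides the index of $q$, and if this index exceeds $1$, some $r_Q$ equals it.

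\begin{thm}[{\cite[Theorem 10.2]{Reid}}]\label{RR}
Let $V$ be a projective terminal $3$-fold and $D$ a $\bQ$-Cartier Weil divisor. Then
\[
\chi(\OO_V(D))=\chi(\OO_V)+\frac{D(D-K_V)(2D-K_V)+D\cdot c_2}{12}+\sum_Qc_Q(i_Q).
\]
Here $D\sim i_QK_V$ near the point to which $Q$ is attached, and $c_Q$ is the $r_Q$-periodic function with $c_Q(0)=0$ and
\[
c_Q(i+1)-c_Q(i)=-\frac{r_Q^2-1}{12r_Q}+r_Q\,\beta\Big(\frac{ib_Q}{r_Q}\Big).
\]
\end{thm}

\subsection{Two gap theorems}

The following statements are used only in Section \ref{sec proof}. The first is due to Jiang \cite{Jiang} when $B=0$.

\begin{thm}[\cite{HLL}]\label{gap mld}
For every DCC set $I\subset[0,1]$ there is $\epsilon>0$ such that no $3$-fold germ with coefficients in $I$ has minimal log discrepancy in $(1-\epsilon,1)$.
\end{thm}

The second follows from the ACC for $3$-fold canonical thresholds.

\begin{thm}[\cite{HLL, Chen}]\label{gap ct}
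There is $\epsilon>0$ with the following property. If $W$ is a $\bQ$-factorial terminal $3$-fold, $E$ is a prime divisor on it, and $(W,(1-\epsilon)E)$ is canonical, then $(W,E)$ is canonical.
\end{thm}

\section{The multiplicities of the exceptional divisor}\label{sec mult}

In Sections \ref{sec mult}--\ref{sec lct} we keep the notation of Subsection \ref{setup} and assume that
\[
\epsilon\le a\le1-\epsilon.
\]
A quantity is called \emph{bounded} if it is bounded in terms of $\epsilon$.

\begin{lem}\label{lem j}
For every point $q\in E$ at which $W$ has index $r>1$, there is a positive integer $j=j_q$ such that $E\sim-jK_W$ near $q$ and $(1-a)j<1$. In particular,
\[
j<1/\epsilon\quad\text{and}\quad 1+j\lambda>0.
\]
\end{lem}

\begin{proof}
Take $F$ as in (T3) and write $\ord_F(E)=j/r$. By (T2), $j$ is a positive integer, and \eqref{enc} gives $(1-a)j<1$. Write $E\sim eK_W$ near $q$. The coefficient of $F$ in the pullback of $K_W$ is congruent to $-1/r$ modulo $\bZ$, so $j+e\equiv0\bmod r$. The last inequality follows from $\lambda\ge-(1-a)$.
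\end{proof}

\begin{prop}\label{prop mult}
The multiplicity $\mult_qE$ is bounded for all closed points $q\in E$.
\end{prop}

\begin{proof}
Let $r$ be the index of $q$, and let $g$ be a semi-invariant equation of the pullback $\wt E\subset\wt W$. There are three cases.

\medskip
\noindent{\bf Case 1:} $r\le4/\epsilon$. Take a general projection $\wt W\to\bC^3$. Every extension $v$ of $\ord_0$ to $\wt W$ has log discrepancy at most $3$, by the ramification formula. Since $(\wt W,\epsilon\wt E)$ is lc, we get $v(g)\le3/\epsilon$. Hence $\ord_0\Nm(g)\le6/\epsilon$, and we conclude by \eqref{norm} and \eqref{mult cover}.

\medskip
From now on $r>4/\epsilon\ge8$, so the normal forms in (T1) apply. Note that if invariant functions $h_1,h_2$ form a system of parameters on $\wt E$, then
\begin{equation}\label{sop}
\mult_qE\le\tfrac1r\dim\OO_{\wt E,\wt q}/(h_1,h_2).
\end{equation}

\medskip
\noindent{\bf Case 2:} $W=\bC^3/\frac1r(b,-b,1)$. We may assume that $0<b<r/2$. Give $x,y,z$ the weights $b,r-b,1$, and let $k$ be the weighted order of $g$. Applying \eqref{enc} to this weighted blow-up gives $k<1/\epsilon<r-b$. So the initial form of $g$ is a weighted homogeneous polynomial $g_0(x,z)$ of degree $k$. Choose $u\in\bC$ with $g_0(uz^b,z)\ne0$.

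Put $h_1=y(x-uz^b)$, and let $h_2$ be a general linear combination of $x^r,y^r,z^r$. On each of the two smooth components of $(h_1=0)$, the curve $(g=0)$ has multiplicity at most $k$, the curve $(h_2=0)$ has multiplicity $r$, and the two curves have no common tangent. So \eqref{sop} gives $\mult_qE\le2k<2/\epsilon$.

\medskip
\noindent{\bf Case 3:} $\wt W=(xy+\varphi(z^r,w)=0)$, where $w$ does not appear in $\varphi$ as a monomial. Interchanging $x$ and $y$, we may assume that $\{2b/r\}\le\frac12$. Let $v$ be the monomial valuation in $x,z,w$ with
\[
v(x)=1+\{2b/r\},\qquad v(z)=2/r,\qquad v(w)=1.
\]
Then $v(\varphi)\ge2$, so $y=-\varphi/x$ has value at least $\frac12$. The weight vector lies in $\bZ^3+\bZ\frac1r(b,1,0)$. Thus $v$ induces a positive integral multiple of $\ord_F$ for a divisor $F$ over $W$ with center $q$.

The form $dx\wedge dz\wedge dw/x$ generates $\omega_{\wt W}$, so $v$ has log discrepancy $1+2/r$ with respect to $W$. Now \eqref{enc} gives
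\[
v(g)<\frac2{\epsilon r}<\frac12.
\]
Hence $g$, written as a power series in $x,y,z,w$, contains a monomial $z^k$ with $k<1/\epsilon$. Take the least such $k$.

Put $h_1=w$ and $h_2=x^r+y^r$. Set $w=0$ and give $x,y,z$ the weights $k+1,k+1,1$. Since $r>2k+2$, the initial forms of $xy+\varphi$, $g$, $h_2$ are $xy$, $z^k$, $x^r+y^r$ up to scalars. They generate an ideal of colength $2rk$. So again $\mult_qE\le2k<2/\epsilon$.
\end{proof}

\section{The degree of the exceptional divisor}\label{sec deg}

The goal of this section is the following bound. The difficulty is that $E$ need not be normal and $(W,E)$ need not be lc.

\begin{prop}\label{prop deg}
The number $E^3$ is bounded. Moreover, $E$ contains a curve $\ell$ with $A\,(-E\cdot\ell)\le3$.
\end{prop}

\subsection{Reduction to the crepant case}

Let $S$ be the normalization of $E$ and $S^\sharp$ its minimal resolution. We write $L$ for the pullback of $-E$ to any surface mapping to $E$. Thus $L^2=E^3$ on $S$. Adjunction gives
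\begin{equation}\label{adjunction}
K_S+\Delta_S\equiv-AL,\qquad K_{S^\sharp}+\Delta^\sharp\equiv-AL,
\end{equation}
with $\Delta_S$ and $\Delta^\sharp$ effective. Since $W$ has isolated singularities, $\Delta_S$ is the conductor divisor, so it is integral.

By \eqref{adjunction}, $K_{S^\sharp}$ is not pseudo-effective. If $S^\sharp=\bP^2$, then $AL$ has degree at most $3$, and the proposition follows from $A\ge\epsilon$. Otherwise there is a $\bP^1$-fibration $S^\sharp\to T$. For a general fiber $\ell$,
\begin{equation}\label{fiber}
0<A\,L\cdot\ell=2-\Delta^\sharp\cdot\ell\le2.
\end{equation}
This proves the second assertion of the proposition.

Suppose that some curve contracted by $S^\sharp\to S$ dominates $T$. Then the images of all the fibers pass through one point $q\in E$. For divisible $m$, a section of $\OO_E(-mE)$ vanishing at $q$ to order greater than $mL\cdot\ell$ vanishes on every general fiber, so it is zero. Comparing dimensions as $m\to\infty$ gives
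\[
E^3\le\mult_qE\cdot(L\cdot\ell)^2.
\]
This is bounded by Proposition \ref{prop mult} and \eqref{fiber}.

We may therefore assume that the fibration descends to $S\to T$. The image of $\ell$ then avoids the singular points of $W$. Hence $L\cdot\ell$ is an integer, and $\Delta^\sharp\cdot\ell=\Delta_S\cdot\ell\in\{0,1\}$.

Assume that $\Delta_S\cdot\ell=0$. We claim that $(AL)^2\le20$. Otherwise $(AL)^2>2(AL\cdot5\ell)$, so $AL-5\ell$ is big. Write $AL\equiv5\ell+G$ with $G\ge0$, and note that $G\cdot\ell=2$. For two general fibers $\ell_1,\ell_2$,
\[
-\big(K_{S^\sharp}+\Delta^\sharp+\ell_1+\ell_2+\tfrac25G\big)\equiv\tfrac35AL
\]
is nef and big. The non-klt locus of this pair contains $\ell_1$ and $\ell_2$, and it does not dominate $T$. This contradicts the Koll\'ar--Shokurov connectedness theorem, and the claim follows.

Finally assume that $\Delta_S\cdot\ell=1$. Then $E$ is singular along a curve, so \eqref{curve mult} gives $2(1-a)<1$. Thus $A\ge a>\frac12$. Since $A\,L\cdot\ell=1$ and $L\cdot\ell$ is an integer, we get $A=L\cdot\ell=1$.

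\subsection{The crepant case}

The remaining case involves non-normal del Pezzo surfaces. These were classified by Reid \cite{ReidDP}, and Gross \cite{Gross} studied them as exceptional divisors in Calabi--Yau $3$-folds. We give a direct argument.

\begin{lem}
If $A=L\cdot\ell=\Delta_S\cdot\ell=1$ as above, then $E^3\le12$.
\end{lem}

\begin{proof}
Since $K_W=\pi^*K_X$, the index one cover of $X$ induces a cyclic cover $W'\to W$ which is \'etale over the smooth locus. The $3$-fold $W'$ is terminal with $K_{W'}\sim0$. The pullback $E'$ of $E$ is reduced, and it is Cartier by (T2). The Galois group permutes its components transitively.

Let $S'$ be the normalization of one component, with the conductor $\Delta'$ of $E'$. The curve $\ell$ lifts isomorphically to $S'$. So $S'$ has a $\bP^1$-fibration on whose general fiber both $L$ and $\Delta'$ have degree $1$. As $L$ is ample and Cartier on $S'$, all fibers are integral, and $S'$ is a $\bP^1$-bundle.

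Write $\Delta'=\Gamma+\Delta''$, where $\Gamma$ is a section and $\Delta''$ is a sum of fibers. Adjunction gives
\[
2g(\Gamma)-2+\Delta''\cdot\Gamma=-L\cdot\Gamma\le-1.
\]
So $\Gamma$ is rational, $L\cdot\Gamma\le2$, and $\Delta''$ is zero or a single fiber. In particular $(S',\Delta')$ is lc, and hence $(W',E')$ is lc by inversion of adjunction \cite{Kaw07}. Put $e=-\Gamma^2$. Computing on $S'$, we find
\[
E^3\le L^2=e+2L\cdot\Gamma\le e+4.
\]
It suffices to show that $e\le8$, and we may assume that $e\ge0$.

Let $\Gamma_0\subset E'$ be the image of $\Gamma$. A plane curve singularity with a branch of conductor exponent $1$ is a node, so $E'$ is nodal at the general point of $\Gamma_0$. Let $\Lambda$ be the reduced curve over $\Gamma_0$ in the normalization of $E'$. Either $\Lambda=\Gamma$, or $\Lambda$ is the sum of $\Gamma$ and one other component of the conductor. The other component is a fiber or a Galois conjugate of $\Gamma$. Hence
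\[
\Lambda^2\le2-e,\qquad L\cdot\Lambda\le4.
\]

The blow-up of the generic point of $\Gamma_0$ defines an lc place $F$ of $(W',E')$. By \cite{BCHM}, there is a projective birational morphism $\rho\colon V\to W'$ with exceptional locus $F$ such that $-F$ is $\bQ$-Cartier and $\rho$-ample. The strict transform of $E'$ is $E_V=\rho^*E'-2F$. The restriction of $F$ to the normalization of $E_V$ pushes forward to $\Lambda$. Birational pushforward of divisors on surfaces does not decrease the self-intersection, so $F^2\cdot E_V\le\Lambda^2$. Therefore
\begin{equation}\label{lower}
E_V^2\cdot F=-L\cdot\Lambda-2F^2\cdot E_V\ge2e-8.
\end{equation}

On the other hand, $K_V+F+E_V\sim\rho^*E'$. Let $F^\sharp$ be the minimal resolution of the normalization of $F$, let $\phi$ be a general fiber of $F^\sharp\to\Gamma_0$, and let $M$ be the pullback of $E_V$ to $F^\sharp$. Adjunction gives
\[
K_{F^\sharp}+\Theta+M\equiv-t\phi
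\]
with $\Theta\ge0$ and $t>0$. Since $M\cdot\phi=2$, the divisor $\Theta$ is vertical. Contract $F^\sharp$ to a $\bP^1$-bundle $F_0$. The pushforward $M_0$ of $M$ is numerically $-K_{F_0}-t'\phi$ with $t'>0$. Thus
\[
E_V^2\cdot F=M^2\le M_0^2=K_{F_0}^2-4t'\le8.
\]
Together with \eqref{lower}, this gives $e\le8$.
\end{proof}

This completes the proof of Proposition \ref{prop deg}.

\section{The indices on the extraction}\label{sec index}

For integers $m,k$, consider the divisor $D=mK_W+kE$. Over $X$ we have
\[
D\equiv-dE,\qquad\text{where } d=-(m\lambda+k).
\]
Put $\chi_E(D)=\chi\big(\OO_W(D)/\OO_W(D-E)\big)$. We apply relative Kawamata--Viehweg vanishing to $D$ and $D-E$, using the pair $(W,\Delta)$ when $d\ge0$ and the pair $(W,0)$ when $d\ge-\lambda$. In both cases the quotient sheaf has no higher cohomology. Hence
\begin{equation}\label{nonneg}
\chi_E(0)=1,\qquad\chi_E(D)\ge0\quad\text{if }d\ge\min\{0,-\lambda\}.
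\end{equation}

Let $Q$ run over the baskets of the non-Gorenstein points $q\in E$, and write $j_Q=j_q$. By Lemma \ref{lem j}, $D\sim i_QK_W$ near $q$, where
\begin{equation}\label{local type}
i_Q=m-kj_Q=m(1+j_Q\lambda)+j_Qd.
\end{equation}
The corresponding integer for $D-E$ is $i_Q+j_Q$. Define
\[
\sigma_Q(i)=r_Q\sum_{l=0}^{j_Q-1}\Big(\beta\Big(\frac{(i+l)b_Q}{r_Q}\Big)-\beta\Big(\frac{lb_Q}{r_Q}\Big)\Big).
\]
Apply Theorem \ref{RR} to $D$ and $D-E$ on a projective terminal compactification of $W$. Up to a constant independent of $D$, the polynomial terms contribute $\frac12D(D-K_W-E)E$ to the difference. Using $\chi_E(0)=1$, we obtain
\begin{equation}\label{chi}
\chi_E(D)=1+\tfrac12d(d+A)E^3-\sum_Q\sigma_Q(i_Q).
\end{equation}

Let $v_Q$ be the distance from $j_Qb_Q$ to $r_Q\bZ$.

\begin{lem}\label{lem v}
We have $\sum_Qv_Q\le4+2E^3$.
\end{lem}

\begin{proof}
Take $D=K_W$, so that $d=-\lambda$ and $i_Q=1$. Then $d(d+A)=1-A\le1$, and
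\[
\sigma_Q(1)=r_Q\,\beta(v_Q/r_Q)\ge v_Q/4.
\]
The assertion follows from \eqref{nonneg} and \eqref{chi}.
\end{proof}

The functions $\sigma_Q$ may take negative values. The next lemma shows that the negative parts are bounded, so that different points cannot cancel one another.

\begin{lem}\label{lem sigma}
Fix $Q$ and drop it from the notation. There is an integer $s$ with $1\le s\le j$ such that, for $\theta=sv/(jr)$ and all integers $i$,
\[
\sigma(i)\ge\frac rj\,\beta(i\theta)-jv.
\]
\end{lem}

\begin{proof}
Write $b/r=\kappa/j\pm v/(jr)$ with $\kappa\in\bZ$, and let $s$ be the order of $\kappa/j$ in $\bQ/\bZ$. In the definition of $\sigma(i)$, replace each $lb/r$ by $l\kappa/j$. By the Lipschitz bound, each of the $2j$ terms $r\beta(\cdot)$ changes by at most $v/2$. The numbers $l\kappa/j$ run $j/s$ times through $\frac1s\bZ/\bZ$. So \eqref{distribution} gives
\[
\sigma(i)\ge\frac{jr}{s^2}\,\beta\Big(\frac{sib}r\Big)-jv.
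\]
It remains to note that $j/s^2\ge1/j$ and $sb/r\equiv\pm\theta\bmod\bZ$.
\end{proof}

Put $J=[0,1]$ if $\lambda<1$, and $J=[-\lambda,0]$ if $\lambda\ge1$. For $d\in J$ we have $\chi_E(D)\ge0$ and $d(d+A)\le3$.

\begin{lem}\label{lem dense}
Fix $Q$ and a real number $y$. There is a divisor $D=mK_W+kE$ with $d\in J$ and $|i_Q-y|\le j_Q+1$.
\end{lem}

\begin{proof}
Write $j=j_Q$. Since $1+j\lambda>0$, we can choose $m$ so that $y'=y-m(1+j\lambda)$ satisfies
\[
j\min J\le y'<j\min J+1+j\lambda.
\]
By \eqref{local type}, we need $d\in J\cap(\bZ-m\lambda)$ with $|jd-y'|\le j+1$. This set is nonempty because $J$ has length at least $1$. If $\lambda<1$, then $y'\in[0,1+j)$, and any such $d$ works. If $\lambda\ge1$, then $y'\in[-j\lambda,1)$, and every point of $[-j\lambda,0]$ is within $j$ of one of the numbers $jd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extraction}]
The number $E^3$ is bounded by Proposition \ref{prop deg}. So $\sum_Qv_Q$ is bounded by Lemma \ref{lem v}.

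Fix $Q_0$ with invariants $r,j,v,\theta$. We show that $r$ is bounded. We may assume that $r>j$ and $r\ge4(j+1)v$. The first inequality gives $v\ge1$, so $0<\theta\le v/r$. Apply Lemma \ref{lem dense} with $y=1/(2\theta)$. The resulting divisor $D$ satisfies
\[
\big|i_{Q_0}\theta-\tfrac12\big|\le\frac{(j+1)v}r\le\frac14,
\]
so $\beta(i_{Q_0}\theta)\ge\frac3{32}$. Now apply Lemma \ref{lem sigma} to every $Q$ in \eqref{chi}. Since $j_Q<1/\epsilon$, we get
\[
0\le\chi_E(D)\le1+\frac32E^3+\frac1\epsilon\sum_Qv_Q-\frac{3\epsilon}{32}\,r.
\]
Thus $r$ is bounded.

It follows that the indices of all points of $W$ on $E$ divide an integer $N$ depending only on $\epsilon$. By (T2), $N$ times any Weil divisor is Cartier near $E$. In particular $N^2E^3$ is a positive integer. For the curve $\ell$ in Proposition \ref{prop deg} we have $-E\cdot\ell\ge1/N$, so $A\le3N$.
\end{proof}

\section{Log canonical thresholds on the extraction}\label{sec lct}

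In this section we assume in addition that all nonzero coefficients of $B$ are at least $\epsilon$. Write
\[
\Delta=\sum_{l=0}^sb_lD_l,\qquad D_0=E,\quad b_0=1-a,
\]
with distinct prime divisors $D_l$. Then $b_l\ge\epsilon$ for all $l$.

\begin{prop}\label{prop lct}
There is $\delta>0$, depending only on $\epsilon$, such that
\[
\lct_q(W,\Delta;\dv h)\ge\frac{\delta}{\mult_q\dv h}
\]
for every closed point $q\in E$ and every nonzero $h\in\mm_q$.
\end{prop}

This does not follow from the bound on the indices alone, as $cA_n$ points with $n$ large show. We will use the compactness of $E$.

\subsection{A bounded thickening of the exceptional divisor}

Take $N$ as in Theorem \ref{extraction} and fix an integer $k>1/\epsilon$. Let $Z\subset W$ be the subscheme defined by the Cartier divisor $kNE$, and let $Z^l\subset Z$ be cut out by the Cartier divisor $ND_l$.

\begin{lem}\label{bounded}
There is a bounded multiple $N'$ of $N$ such that $H=-N'E$ is very ample over $X$. The number $s$ is bounded. Under the embedding given by $H$, the tuples $(Z;Z^0,\dots,Z^s)$ belong to a bounded family of tuples of subschemes of projective space.
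\end{lem}

\begin{proof}
The first assertion follows from the relative effective base point free theorem \cite{Kol93, Fujino}, together with vanishing and Castelnuovo--Mumford regularity.

For $l\ge1$ write $D_l\equiv-e_lE$ over $X$. Then $e_l>0$ and $\sum_{l\ge1}b_le_l=A-a$. The numbers $E^3$, $AE^3$ and $e_lE^3$ lie in $N^{-2}\bZ$. So Theorem \ref{extraction} shows that $s$, $A$, $E^3$ and the $e_l$ take finitely many values.

The Hilbert polynomial of $Z$ is
\[
P(m)=\sum_{u=0}^{kN-1}\chi_E(mH-uE).
\]
The integers $\chi_E(-uE)$ are nonnegative, and they are bounded above by \eqref{chi} and Lemmas \ref{lem v} and \ref{lem sigma}. Adding $mH$ does not change the terms $\sigma_Q$ in \eqref{chi}. So there are finitely many possibilities for $P$, and likewise for the Hilbert polynomial of $Z^0$.

For $l\ge1$, the equation of $ND_l$ is a nonzerodivisor on $Z$. Euler characteristics of line bundles depend only on their numerical classes, so $Z^l$ has Hilbert polynomial $P(m)-P(m-Ne_l/N')$. Finally $h^0(Z,H)=P(1)$ by vanishing.
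\end{proof}

For a closed point $z\in Z$, let $m_l(z)$ be the order in $\OO_{Z,z}$ of a local equation of $Z^l$. By \eqref{curve mult} and the choice of $k$, the following hold.
\begin{enumerate}
\item[(Z1)] Outside a finite set, $Z$ has embedding dimension at most $3$ and $\sum_lb_lm_l(z)<N$.
\item[(Z2)] Outside a subset of dimension at most $1$, we have $m_0(z)=N$ and $m_l(z)=0$ for $l\ge1$.
\end{enumerate}

\subsection{Passing to a limit}\label{limit}

Suppose that Proposition \ref{prop lct} fails. Choose $(W_n,\Delta_n,q_n,h_n)$ violating it for $\delta=1/n$. After passing to a subsequence, we may assume that the following data do not depend on $n$: the number $s$, the index $r$ of $q_n$, the action in (T1), and the finite set
\[
\Big\{(m_l)\in\bZ_{\ge0}^{s+1}\ \Big|\ \sum_lb_{n,l}m_l<N\Big\}.
\]
We may also assume that $b_{n,l}\to b_l$ for each $l$. Then $b_l\ge\epsilon$ and $b_0\le1-\epsilon$.

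Let $f_n\in\bC[[x_1,\dots,x_4]]$ be a semi-invariant equation of $\wt W_n$. Let $g_{n,l}$ be semi-invariant series which cut out the pullbacks of the components of $\Delta_n$. Since the germs are algebraic, we may take these series to be expansions of regular functions on smooth $4$-folds.

Fix a nonprincipal ultrafilter on the positive integers; ``almost all $n$'' refers to it. Let $\bK$ be the ultrapower of $\bC$. Taking the classes of the sequences of coefficients, we get series $f,g_0,\dots,g_s\in\bK[[x_1,\dots,x_4]]$. Put
\[
U=\Spec\bK[[x_1,\dots,x_4]],\qquad\Theta=\dv f+\sum_lb_l\dv g_l.
\]
We use two standard properties of this construction; see \cite{dFM, dFEM, MN}.
\begin{enumerate}
\item[(L1)] Log canonical thresholds at the origin, of divisors formed from finitely many of the series with convergent coefficients, converge along the ultrafilter to the threshold of the limit divisor.
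\item[(L2)] Let $F$ be a divisor over $U$ centered at the closed point. For almost all $n$ there is a divisor $F_n$ centered at $0\in\bC^4$, with the same log discrepancy, whose orders on $f_n,g_{n,l}$ equal those of $F$ on $f,g_l$.
\end{enumerate}

The inequality \eqref{enc} persists on index one covers. By precise inversion of adjunction \cite{EMY}, the pairs $(\bC^4,\dv f_n+\sum_lb_{n,l}\dv g_{n,l})$ therefore have minimal log discrepancy greater than $1$ at the origin. So (L1) shows that $(U,\Theta)$ is lc, and in particular that the limit series are nonzero. Then (L2) gives
\begin{equation}\label{limit mld}
a(F;U,\Theta)\ge1\quad\text{for every $F$ centered at the closed point.}
\end{equation}

Put $Y=(f=0)\subset U$ and $\Delta_Y=\sum_lb_l\dv(g_l|_Y)$.

\begin{claim}\label{claim regular}
The scheme $Y$ is normal, and $E_Y=\dv(g_0|_Y)$ is a reduced divisor. Each component of $E_Y$ has coefficient $b_0$ in $\Delta_Y$. At each non-closed point $\eta\in E_Y$, the scheme $Y$ is regular and $\mult_\eta\Delta_Y\le1$.
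\end{claim}

\begin{proof}
By Lemma \ref{bounded}, the ultraproduct of the tuples $(Z_n;Z_n^l)$ is a tuple of projective schemes $(Z_\infty;Z^l_\infty)$ over $\bK$, with a $\bK$-point $q_\infty$. The conditions (Z1) and (Z2) are constructible in a bounded family, as the set of allowed vectors $(m_l)$ is fixed. So they hold for $Z_\infty$, with the inequality in (Z1) replaced by $\sum_lb_lm_l\le N$.

Let $\overline Y=Y/\mu_r$. It is Cohen--Macaulay of dimension $3$. The limit construction commutes with truncation and with taking invariants. Hence the completion of $Z_\infty$ at $q_\infty$ is the subscheme $(g_0^{kN}=0)$ of $\overline Y$, and $Z_\infty^l$ is cut out in it by $g_l^N$.

Let $\overline\eta$ be a non-closed point of this subscheme. Completion is a regular morphism, so (Z1) shows that $\OO_{\overline Y,\overline\eta}/(g_0^{kN})$ has embedding dimension at most $\dim\OO_{\overline Y,\overline\eta}$. Since $g_0^{kN}\in\mm_{\overline\eta}^2$, the scheme $\overline Y$ is regular at $\overline\eta$. For the same reason, the orders $m_l$ of the $g_l^N$ in this quotient ring satisfy $\sum_lb_lm_l\le N$. They are less than $kN$, so they are also the orders in $\OO_{\overline Y,\overline\eta}$. By (Z2), they are $(N,0,\dots,0)$ when $\overline\eta$ has codimension $1$.

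The singular locus of $\overline Y$ thus meets $(g_0^N=0)$ at most in the closed point, so it has dimension at most $1$. By (T1), $Y\to\overline Y$ is \'etale outside a subset of dimension at most $1$. So the hypersurface $Y$ is regular in codimension $1$, hence normal. By purity of the branch locus, $Y\to\overline Y$ is \'etale over every $\overline\eta$ as above. The claim follows.
\end{proof}

We will use the minimal model program and the connectedness theorem over the excellent $\bQ$-scheme $U$. The former is established in \cite{LM}, and the latter follows in the usual way from the vanishing theorem of \cite{Mur}. We need only two consequences: a divisor of log discrepancy less than $1$ over a klt pair on $U$ can be extracted, and inversion of adjunction holds for klt pairs on $Y$.

\begin{claim}\label{claim klt}
The pair $(Y,\Delta_Y)$ is klt.
\end{claim}

\begin{proof}
It is lc by adjunction. Suppose that it has an lc center $P\ne Y$.

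If $\dim P=2$, then $P$ has coefficient $1$ in $\Delta_Y$, so $P\not\subset E_Y$. At a generic point of $P\cap E_Y$, the multiplicity of $\Delta_Y$ is at least $1+b_0$. This contradicts Claim \ref{claim regular}.

If $P$ is a curve in $E_Y$, then Claim \ref{claim regular} shows that the pair is canonical at the generic point of $P$. This is again a contradiction.

In the remaining cases, adjunction on a log resolution gives an lc place $G$ of $(U,\Theta)$ with center $P$. By \eqref{limit mld}, $P$ is not the closed point. So $P$ is a curve not contained in $(g_0=0)$, and $G$ is also an lc place for $\Theta^-=\Theta-b_0\dv g_0$.

Using the klt pair $(U,(1-t)\Theta^-)$ with $t>0$ small, take a projective birational morphism $V\to U$ whose only exceptional divisor is $G$. The crepant pullback of $\Theta^-$ is effective and contains $G$ with coefficient $1$. The closed fiber of $G\to P$ is cut out set-theoretically by $g_0$, so it has a generic point $\xi$ of codimension $2$ in $V$.

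If $V$ is regular at $\xi$, let $F$ be the exceptional divisor of the blow-up of $\xi$. Otherwise let $F$ be an exceptional divisor of the minimal resolution of $\Spec\OO_{V,\xi}$. In both cases $a(F;U,\Theta^-)\le1$. The center of $F$ on $U$ is the closed point, so
\[
a(F;U,\Theta)\le1-b_0\ord_F(g_0)<1.
\]
This contradicts \eqref{limit mld}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lct}]
We continue with the sequence chosen in Subsection \ref{limit}. Let $R_n$ be the ramification divisor of a general linear projection $\wt W_n\to\bC^3$. It is cut out by a directional derivative of $f_n$. The limit of these derivatives cuts out the ramification divisor $R$ of a finite linear projection of $Y$.

By Claim \ref{claim klt}, there is $t>0$ such that $(Y,(1+2t)\Delta_Y+tR)$ is klt. By inversion of adjunction, the corresponding pair on $U$, in which $\dv f$ has coefficient $1$, is lc. Form the divisors with these same fixed coefficients for each $n$. By (L1), their log canonical thresholds at the origin tend to $1$ along the ultrafilter. By the ACC for log canonical thresholds \cite{HMX}, they equal $1$ for almost all $n$. Since $b_{n,l}\to b_l>0$, adjunction shows that
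\[
\big(\wt W_n,(1+t)\wt\Delta_n+tR_n\big)
\]
is lc at $\wt q_n$ for almost all $n$.

Fix such an $n$, and drop it from the notation. Let $w$ be a divisorial valuation whose center on $\wt W$ contains $\wt q$. The log canonicity just proved and the ramification formula give
\[
(1+t)A_{\wt W,\wt\Delta}(w)\ge t\big(A_{\wt W}(w)+w(R)\big)=tA_{\bC^3}(w).
\]
On a smooth germ, the log canonical threshold of a function is at least the inverse of its order. So \eqref{norm} and \eqref{mult cover} give
\[
A_{\bC^3}(w)\ge\frac{w(\Nm h)}{\ord_0\Nm h}\ge\frac{w(h)}{r\mult_q\dv h}.
\]
Hence the inequality of the proposition holds with $\delta=t/(r(1+t))$ for almost all $n$. This contradicts the choice of the sequence.
\end{proof}

\section{Proofs of the main results}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $0<\epsilon\le\frac12$ so that Theorems \ref{gap mld} and \ref{gap ct} hold and every nonzero element of $I$ is at least $\epsilon$. Then $a\le1-\epsilon$. There are two cases.

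\medskip
\noindent{\bf Case 1:} $a\ge\epsilon$. Let $h\in\mm_x$ be nonzero, put $m=\ord_E(h)$, and write $\dv(\pi^*h)=D+mE$. For a closed point $q\in E$, take a general divisor $H_q\in|H|$ through $q$, with $H$ as in Lemma \ref{bounded}. Then $D\cap E\cap H_q$ is finite, and
\[
\mult_qD\le D\cdot NE\cdot H_q=mNN'E^3.
\]
Together with Propositions \ref{prop mult} and \ref{prop deg}, this shows that $\mult_q\dv(\pi^*h)/m$ is bounded. By Proposition \ref{prop lct}, there is $\tau>0$, depending only on $\epsilon$, with
\[
\lct_x(X,B;\dv h)\ge\tau/m.
\]
Lemma \ref{lct to vol} and Theorem \ref{extraction} then give $\hvol(x,X,B)\ge\tau^3/N^2$. Since $a<1$, both assertions hold in this case.

\medskip
\noindent{\bf Case 2:} $a<\epsilon$. The strict transform of a component of $B$ would meet $E$ along a curve $\gamma$ with $\mult_\gamma\Delta\ge1-a+\epsilon>1$, contrary to \eqref{curve mult}. So $B=0$ and $A=a$.

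By Theorem \ref{gap ct}, the pair $(W,E)$ is canonical. By adjunction, $E$ is a del Pezzo surface with Du Val singularities and $-K_E\equiv-aE|_E$. In particular
\[
a^2E^3=K_E^2\ge1.
\]
There is an absolute constant $0<\alpha\le1$ such that $(E,\alpha G)$ is lc for every effective $G\sim_\bQ-K_E$; see for instance \cite{Birkar}.

Write $\dv(\pi^*h)=D+mE$ as before. Then $\frac amD|_E\sim_\bQ-K_E$, so $(W,E+\frac{\alpha a}mD)$ is lc near $E$ by inversion of adjunction. The crepant pullback of $\frac{\alpha a}m\dv h$ is $(1-a+\alpha a)E+\frac{\alpha a}mD$. Hence
\[
\lct_x(X;\dv h)\ge\alpha a/m.
\]
Lemma \ref{lct to vol} gives $\hvol(x,X)\ge\alpha^3a^3E^3\ge\alpha^3a$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor index}]
A Weil divisor of Cartier index $n$ at $x$ defines a quasi-\'etale cyclic cover of degree $n$. By the finite degree formula \cite{XZ}, the cover has local volume $n\cdot\hvol(x,X)$. Local volumes of $3$-fold germs are at most $27$ \cite{LiuXu}. Since $\hvol(x,X)\ge\hvol(x,X,B)$, the assertion follows from Theorem \ref{main}.
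\end{proof}

\begin{proof}[Proof of Corollary \ref{cor div}]
We may assume that $X$ is affine. The pair $(W,\frac\epsilon2E)$ is terminal, and $-(K_W+\frac\epsilon2E)$ is ample. Let $B_W$ be $\frac1m$ times a general member of $|-m(K_W+\frac{\epsilon'}2E)|$, where $\epsilon'\in[\epsilon/2,\epsilon]$ is rational and $m$ is large and divisible. Then $(W,\frac{\epsilon'}2E+B_W)$ is terminal. The pushforward of $B_W$ therefore makes $X$ an enc germ with minimal log discrepancy $1-\epsilon'/2$. Now apply Theorem \ref{extraction} with $\epsilon/4$ in place of $\epsilon$.
\end{proof}

The same construction shows that some hypothesis on the coefficients is needed.

\begin{example}
Let $W\to\bC^3$ be the weighted blow-up with weights $(1,p,q)$, where $p$ and $q$ are coprime. Then $W$ is terminal, so $(W,tE)$ is terminal for small rational $t>0$. As above, we obtain an enc germ $(\bC^3\ni0,B)$ with minimal log discrepancy $1-t$. It satisfies
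\[
a(E;\bC^3)=1+p+q,\qquad\hvol(0,\bC^3,B)\le E^3=\frac1{pq}.
\]
Thus Theorem \ref{main} fails for arbitrary coefficients, and the condition $\mld_x(X,B)\le1-\epsilon$ cannot be removed from Theorem \ref{extraction}.
\end{example}

\end{document}
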